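\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{partB}{Theorem 1.1 (part B)}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Symplectic cuts and concave neighborhoods of configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R17, 53D20}

\begin{abstract}
We give a short proof of Gay's theorem, in its corrected form, that a
positive configuration of symplectic surfaces has neighborhoods with
concave boundary, supported by an explicit open book. We write down a
contact form on the open book whose Reeb flow is a free circle action
away from finitely many thickened tori, and obtain the neighborhood by
cutting its symplectization. The single formula $dq_1+u\,dq_2$ describes
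the binding, the Dehn twists of both signs and the double points. The
same argument yields the extensions of the theorem due to Li--Mak and
Li--Min.
\end{abstract}

\maketitle

\section{Main results}

Symplectic manifolds carry their symplectic orientations, and
$S^1=\R/\Z$. We use the terminology of Gay~\cite{Gay}. A \emph{symplectic
configuration} is a union $C=\Sigma_1\cup\dots\cup\Sigma_n$ of closed,
connected, embedded symplectic surfaces in the interior of a symplectic
$4$--manifold $(X,\omega)$, any two of which meet
$\omega$--orthogonally. Its graph $G(C)$ has a vertex $v_i$ for each
$\Sigma_i$ and an edge for each double point, and $v_i$ is labelled by the
genus $g_i$, self-intersection $m_i$ and area $a_i>0$ of $\Sigma_i$. Any
finite loopless graph with such labels is a \emph{configuration graph}.
Write $d_i$ for the degree of $v_i$ and put $k_i=m_i+d_i$. The graph is
\emph{positive} when every $k_i>0$.

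By \emph{weights} for a configuration graph we mean numbers $c_i>0$ with
\begin{equation}\label{E:weights}
a_i=m_ic_i+\sum_{j\sim i}c_j\qquad\text{for all }i,
\end{equation}
where the sum has one term for each edge from $v_i$ to a vertex $v_j$. The
erratum~\cite{GayErr} shows that the theorem of~\cite{Gay} needs a
hypothesis on the areas, and it imposes $a_i=\lambda(m_i+d_i)$ for some
$\lambda>0$. This is the case $c_1=\dots=c_n=\lambda$
of~\eqref{E:weights}. General weights cost nothing extra, so we allow
them.

A boundary is \emph{concave} if some vector field $V$ near it, with
$\mathcal{L}_V\omega=\omega$, points transversely inward. The restriction
of $\imath_V\omega$ is then a negative contact form. As in~\cite{Gay}, the
theorem has one part about the neighborhood and one about its boundary.

\begin{thm}[part A]\label{T:main}
Let $G$ be a positive configuration graph which admits weights. There are
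an open symplectic $4$--manifold $(N,\omega)$, a symplectic configuration
$C\subset N$ with graph $G$, a closed $3$--manifold $M$ with a positive
contact structure $\xi=\ker\alpha$, a continuous function
$f\colon M\to\R$, and a symplectomorphism
\[
\phi\colon\bigl(X_f,d(e^t\alpha)\bigr)\to(N\setminus C,\omega),\qquad
X_f=\{(t,p)\in\R\times M\mid t<f(p)\},
\]
such that $C=\{\lim_{t\to f(p)}\phi(t,p)\mid p\in M\}$. Every symplectic
configuration with graph $G$ has arbitrarily small compact neighborhoods
which are symplectomorphic to neighborhoods of $C$ in $N$ and have concave
boundary $(-M,\xi)$.
\end{thm}

To identify $(M,\xi)$ we need open books. An \emph{open book} on $M$
consists of a link $L$, the \emph{binding}, and a fibration
$\theta\colon M\setminus L\to S^1$ which near $L$ is the angular
coordinate in the normal disks. The closures of the fibers are the
\emph{pages}. The \emph{monodromy} is the first return map of a flow which
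crosses the pages positively and runs along meridians near $L$. The open
book \emph{supports} $\xi$ if $\xi$ has a positive contact form $\alpha$
such that $d\alpha>0$ on the interior of each page and $\alpha>0$ on its
oriented boundary.

\begin{thm}[Thurston--Winkelnkemper \cite{TW}, Torisu \cite{Torisu},
Giroux \cite{Giroux}]\label{T:ob}
An open book on a closed oriented $3$--manifold supports exactly one
positive contact structure up to isotopy.
\end{thm}

So a page $\Sigma$ and a monodromy $h$ determine a contact manifold
$\mathcal{B}(\Sigma,h)$. Given $G$, take for each vertex $v_i$ a surface
of genus $g_i$ with $k_i$ boundary circles, and form one connected sum for
each edge. Call the result $\Sigma(G)$, and call the connected sum circles
its \emph{necks}. Let $h(G)$ be the product of a right-handed Dehn twist
along each boundary circle and a left-handed Dehn twist along each neck.

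\begin{partB}
The contact manifold $(M,\xi)$ is $\mathcal{B}(\Sigma(G),h(G))$.
\end{partB}

Theorem~\ref{T:ob} serves only to give this notation a meaning. The one
other result we quote is the standard neighborhood theorem, which is also
assumed in~\cite{Gay}. It follows from the smooth uniqueness of plumbings
and Moser's method, and we need it only for the last sentence of part~A.

\begin{thm}[see {\cite[Theorem 3.1]{GS}}]\label{T:nbhd}
Two symplectic configurations with the same labelled graph have
neighborhoods which are symplectomorphic by a map taking one configuration
to the other.
\end{thm}

Gay proves Theorem~\ref{T:main}, for equal weights, by building a convex
manifold from Weinstein handles and making it concave with special
$2$--handles. This rests on his theory of contact pairs and
dilation-contraction pairs. The simplest other proof we know is the gluing
construction of Gay and Stipsicz~\cite{GS}. Li and Mak~\cite{LiMak}
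adapted it to concave boundaries under condition~\eqref{E:weights}, their
``positive GS criterion'', and Li and Min~\cite{LiMin} added the open
book. There one divides each $m_i$ among the edges at $v_i$, glues toric
edge pieces to product vertex pieces by shears subject to smallness
constraints, constructs a hypersurface transverse to the Liouville field,
and joins local fibrations on it by stacks of model open books. Related
gluings appear in Gay--Mark~\cite{GayMark} and Opshtein~\cite{Opshtein}.

All of these build the $4$--manifold first. We build $(M,\alpha)$ and $f$
first, directly from the page, and define $N$ by collapsing circles and
tori in the graph of $f$. Then $\phi$ is an inclusion, so there is no
Liouville flow to analyze and no transverse hypersurface to find. The
fibration of the open book is a coordinate function, and one formula gives
all the twists in its monodromy.

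What is new is this arrangement of the proof, not the statement or the
tools. The pieces of $M$ are Boothby--Wang bundles~\cite{BW}, and the
forms on the page are chosen as in~\cite{TW} and~\cite{GS}. Our two
collapsing operations are Lerman's contact and symplectic
cuts~\cite{LermanC,LermanS}, which we carry out by hand; contact cuts are
applied to open books in~\cite{AGZ}. The toric model at a double point and
the function $q_1+q_2$ there are those of~\cite{GS}.

\section{Examples}

The proof combines two familiar cases. We describe them as motivation
only.

\begin{example}
Let $G$ be a single vertex with $m>0$. Then $M$ is a circle bundle,
$\alpha$ is a multiple of a connection form, and $f=0$. Collapsing the
fibers in the boundary of $(-\infty,0]\times M$ gives the standard
symplectic disk bundle~\cite{Biran}. The open book is the horizontal one
of~\cite{EO}, whose binding consists of $m$ fibers.
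\end{example}

\begin{example}
Let $G$ describe two spheres of square $0$ meeting once
(compare~\cite[Section~2.2]{Opshtein}). On $\CC^2$ put $x=\pi|z_1|^2$,
$y=\pi|z_2|^2$ and $q_l=\arg(z_l)/2\pi$. The form
\[
x\,dq_1+y\,dq_2=x\,(dq_1+u\,dq_2),\qquad u=y/x,
\]
makes $\CC^2\setminus 0$ the symplectization of $S^3$. The punctured
polydisk $\{x\le c_1,\ y\le c_2\}\setminus 0$ is the region below the
graph of a function which fails to be smooth along the torus $u=c_2/c_1$.
Collapsing the $q_1$--circles in $\{x=c_1\}$ and the $q_2$--circles in
$\{y=c_2\}$ gives $S^2\times S^2$ minus a point. Here $\Sigma(G)$ is an
annulus and $h(G)=\tau^2\tau^{-1}$ is one right-handed twist $\tau$, as it
should be for the open book $q_1+q_2$ on $S^3$.
\end{example}

\section{The main proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In Step~1 we define $M$, $\alpha$ and $f$. In Step~2 we read off the open
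book, which proves part~B. In Step~3 we cut the symplectization, which
proves part~A.

\medskip\noindent\textbf{Step 1.}\quad
Cut $\Sigma(G)$ along its necks. The piece $S_i$ belonging to $v_i$ has
genus $g_i$, and its boundary consists of $k_i$ \emph{binding circles} and
$d_i$ necks. On disjoint collars of these circles choose oriented
coordinates $(u,\psi)\in[0,\infty)\times S^1$ as follows. A binding circle
is $\{u=0\}$, with $S_i$ on the side $u\ge0$. A neck leading to $S_j$ is
$\{u=c_j/c_i\}$, with $S_i$ on the side $u\le c_j/c_i$.
By~\eqref{E:weights},
\begin{equation}\label{E:stokes}
\int_{\partial S_i}(u-1)\,d\psi
=k_i+\sum_{j\sim i}\Bigl(\frac{c_j}{c_i}-1\Bigr)=\frac{a_i}{c_i}>0 .
\end{equation}
Hence, after shrinking the collars, $(u-1)\,d\psi$ extends to a $1$--form
$\beta_i$ on $S_i$ with $d\beta_i>0$. Indeed, take any extension $\beta'$,
and extend $du\wedge d\psi$ to an area form $\Omega$ of total area
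$a_i/c_i$. Then $\Omega-d\beta'$ vanishes near $\partial S_i$ and has
integral zero, so it equals $d\eta$ for some $\eta$ vanishing near
$\partial S_i$. Put $\beta_i=\beta'+\eta$.

Let $\theta$ be the second coordinate on $S_i\times S^1$, and orient this
manifold by the contact form $\alpha_i=d\theta+\beta_i$. Over every collar
use the coordinates $u$, $q_1=\theta-\psi$ and $q_2=\psi$. Then
$\theta=q_1+q_2$, rotation of the $S^1$ factor is generated by
$\partial_{q_1}$, and
\begin{equation}\label{E:model}
\alpha_i=dq_1+u\,dq_2 .
\end{equation}

Over each binding circle, collapse the $q_2$--circles in the torus
$\{u=0\}$. The region over the collar becomes a solid torus with
coordinates $q_1$ and $\zeta=\sqrt{u/\pi}\,e^{2\pi\mathrm{i}q_2}$, in
which $u\,dq_2$ is the usual smooth primitive of the area form of the
$\zeta$--plane. The circle action remains free. We obtain a principal
circle bundle $P_i$, whose base is $S_i$ with each binding circle shrunk
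to a point. On it $\alpha_i$ is a connection form, and $d\alpha_i$ is the
pullback of an area form.

For each neck, glue the corresponding boundary tori of $P_i$ and $P_j$ by
exchanging the two angles. Extend the coordinates of $P_i$ across this
\emph{neck torus} by
\begin{equation}\label{E:glue}
(u,q_1,q_2)=(1/u',\,q_2',\,q_1'),
\end{equation}
where primes denote the coordinates of $P_j$, and call their domain a
\emph{neck region}. This defines a closed smooth $3$--manifold $M$.

By~\eqref{E:model} and~\eqref{E:glue} we have
$\alpha_j=u^{-1}(dq_1+u\,dq_2)$. So the forms $c_i\alpha_i$ fit together
to a continuous form $\hat\alpha$ on $M$, given on a neck region by
\[
\hat\alpha=\min(c_i,\,c_j/u)\,(dq_1+u\,dq_2).
\]
Replace the minimum by a smooth function $\kappa(u)>0$ which agrees with
it outside a small neighborhood of $u=c_j/c_i$ and satisfies
\begin{equation}\label{E:kappa}
\kappa'\le 0\le(u\kappa)' .
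\end{equation}
(As a function of $\log u$, the logarithm of the minimum is piecewise
linear with slopes $0$ and $-1$; convolve it with a narrow even
mollifier.) The result is a smooth positive contact form $\alpha$ on $M$.
Define $f$ by
\[
\hat\alpha=e^f\alpha .
\]
This function is continuous, and it is smooth off the neck tori.

\medskip\noindent\textbf{Step 2.}\quad
Let $L$ be the union of the circles $\{\zeta=0\}$. Since \eqref{E:glue}
preserves $q_1+q_2$, the function $\theta$ is defined and smooth on
$M\setminus L$. Near $L$ it is the angular coordinate of
$e^{2\pi\mathrm{i}q_1}\zeta$. Thus $(L,\theta)$ is an open book. Its page
is the union of the $S_i$, glued along the necks by $\psi\mapsto-\psi$,
which is $\Sigma(G)$. In each solid torus and each neck region, $(u,q_2)$
are oriented coordinates on the pages.

Outside the neck regions, $d\alpha$ restricts to a page as
$c_i\,d\beta_i>0$. In a neck region $dq_1=-dq_2$ on a page, so $d\alpha$
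restricts to
\[
\bigl((u\kappa)'-\kappa'\bigr)\,du\wedge dq_2 .
\]
This is positive by~\eqref{E:kappa}, because $(u\kappa)'=\kappa>0$
wherever $\kappa'=0$. Along the oriented boundary of a page $q_2$
decreases, so $q_1$ increases and $\alpha=c_i\,dq_1$ is positive. Hence
$(L,\theta)$ supports $\xi=\ker\alpha$.

To find the monodromy, let $Y$ be the generator of the circle action
outside the solid tori and the neck regions, and inside them let
\[
Y=(1-\chi(u))\,\partial_{q_1}+\chi(u)\,\partial_{q_2}.
\]
Here $\chi$ is smooth, monotone and constant near the ends of its
interval. In a neck region it rises from $0$ to $1$, since the circle
action of $P_j$ is generated by $\partial_{q_2}$. In a solid torus it
falls from $1$ to $0$, so that $Y$ runs along meridians near $L$. We have
$d\theta(Y)=1$. The return map is the identity outside these regions, and
inside them it is
\[
(u,q_2)\longmapsto(u,\,q_2+\chi(u)).
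\]
This is a Dehn twist, left-handed if $\chi$ rises and right-handed if
$\chi$ falls. So the monodromy is $h(G)$.

\medskip\noindent\textbf{Step 3.}\quad
Let $\Pi\colon M\to C$ be the quotient map which collapses each neck torus
and each remaining fiber of each $P_i$ to a point. Then
$\Sigma_i=\Pi(P_i)$ is $S_i$ with each boundary circle shrunk to a point.
It is a closed surface of genus $g_i$, and $\Sigma_i\cap\Sigma_j$ has one
point for each edge between $v_i$ and $v_j$.

Let $N$ be the open mapping cylinder of $\Pi$, obtained from
$\{t\le f(p)\}\subset\R\times M$ by identifying $(f(p),p)$ with $\Pi(p)$.
It is a Hausdorff space, and $N\setminus C=X_f$. Let $\phi$ be the
inclusion of $X_f$. Then $\lim_{t\to f(p)}\phi(t,p)=\Pi(p)$, and these
limits make up $C$.

We give charts along $C$ in which $\omega=d(e^t\alpha)$ extends to a
symplectic form. They all come from the map
\[
w_c(x,q)=\sqrt{(c-x)/\pi}\;e^{-2\pi\mathrm{i}q}\in\CC,
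\qquad x\le c,\quad q\in S^1 .
\]
It identifies the half cylinder, with its boundary circle collapsed, with
$\CC$. It takes $dx\wedge dq$ to the standard area form $\omega_0$.

\emph{Away from the double points.} Let $B\subset\Sigma_i$ be an open disk
containing no double point. Trivialize $P_i$ over $B$, so that
$\alpha_i=dq+\beta$ with $d\beta$ an area form on $B$. Put
$x=c_ie^{t-f}$. Then $e^t\alpha=x\,(dq+\beta)$, and $t\le f$ means
$x\le c_i$. So $w=w_{c_i}(x,q)$ identifies the part of $N$ over $B$ with
$B\times\{\pi|w|^2<c_i\}$, and
\[
\omega=\omega_0+d\bigl((c_i-\pi|w|^2)\,\beta\bigr).
\]
This form is smooth, and along $\Sigma_i=\{w=0\}$ it is the nondegenerate
form $\omega_0+c_i\,d\beta$. A change of trivialization multiplies $w$ by
a smooth function of modulus one on the base, so these charts are
compatible.

\emph{At a double point.} Over a neck region put $x=e^t\kappa(u)$ and
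$y=ux$. Then $(t,u)\mapsto(x,y)$ is a diffeomorphism onto an open sector
containing $(c_i,c_j)$. We have $e^t\alpha=x\,dq_1+y\,dq_2$, and $t\le f$
means that $x\le c_i$ and $y\le c_j$. So
\[
w_1=w_{c_i}(x,q_1),\qquad w_2=w_{c_j}(y,q_2)
\]
identify this part of $N$ with an open neighborhood of $0$ in $\CC^2$. In
this chart $\omega$ is the standard form, $\Sigma_i=\{w_1=0\}$ and
$\Sigma_j=\{w_2=0\}$.

On the overlap with a chart of the first kind for $\Sigma_i$, take
$q=q_1$. The two definitions of $x$ agree, so the transition map is
\[
w_1=w,\qquad w_2=w_{c_j}\bigl(u\,(c_i-\pi|w|^2),\,q_2\bigr).
\]
It is a diffeomorphism, since $u<c_j/c_i$ and hence $w_2\ne0$ there. The
case of $\Sigma_j$ is symmetric.

Thus $(N,\omega)$ is an open symplectic manifold and $C$ is a symplectic
configuration in it. By~\eqref{E:stokes}, the area of $\Sigma_i$ is
$c_i\int_{S_i}d\beta_i=a_i$. For the self-intersection, note that over the
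interior of $S_i$ the direction $\theta=0$ gives a nowhere zero section of
the normal bundle of $\Sigma_i$. Over a collar this direction is
$q_1=-q_2$, so in the normal coordinate $w_{c_i}(x,q_1)$ it has argument
$2\pi q_2$. At each of the $k_i$ collapsed binding circles, the oriented
coordinate $\zeta$ on $\Sigma_i$ has argument $2\pi q_2$, so the section
has index $+1$. At each of the $d_i$ double points, the oriented
coordinate $w_2$ has argument $-2\pi q_2$, so the index is $-1$. Therefore
$\Sigma_i\cdot\Sigma_i=k_i-d_i=m_i$, and $G(C)=G$.

Finally, for a smooth function $F<f$ on $M$, the image of
$\{F\le t\le f\}$ in $N$ is a compact neighborhood of $C$. Its oriented
boundary is $-M$. The field $\partial_t$ satisfies
$\mathcal{L}_{\partial_t}\omega=\omega$, points inward, and induces the
contact form $e^F\alpha$. As $M$ is compact, this neighborhood lies in any
prescribed one once $F$ is uniformly close to $f$. Theorem~\ref{T:nbhd}
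carries such neighborhoods to every configuration with graph $G$.
\end{proof}

\section{The nonpositive case}

Positivity played almost no role above. A change of sign recovers the
existence result of~\cite{LiMak}, and the open books of~\cite{LiMin} need
no change at all.

\begin{thm}
Part~A of Theorem~\ref{T:main} holds for every configuration graph which
admits weights. Part~B also holds if $k_i\ge0$ for all $i$.
\end{thm}

\begin{proof}
Suppose that all $k_i\ge0$. Summing~\eqref{E:weights} over a component of
$G$ gives $\sum k_ic_i=\sum a_i>0$. So each component of $\Sigma(G)$ has
nonempty boundary, and the proof above applies as written.

In general, let $S_i$ have $|k_i|$ binding circles. If $k_i<0$, use
$(u+1)\,d\psi$ in place of $(u-1)\,d\psi$ on their collars, and put
$q_1=\theta+\psi$ there. Each such circle now contributes $-1$ to the
boundary integral, so its value in~\eqref{E:stokes} is unchanged, and
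\eqref{E:model} still holds. Omit Step~2. In Step~3 the direction
$\theta=0$ becomes $q_1=q_2$ on these collars, so the section has index
$-1$ at the corresponding points. The indices again add up to
$k_i-d_i=m_i$.
\end{proof}

\end{document}
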